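\documentstyle[preprint,aps,prb]{revtex}
\tightenlines
\begin{document}
\title{\bf Tensile Strength of Carbon Nanotubes with Multistep Reversible
Yielding at Any Temperature, Strain Rate and Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transition state theory of nanotube yielding is extended from one effective
barrier to any sequence of $N$ reversible activated steps with unequal,
nonlinear barriers. An explicit formula is proved to give the yield strain to
within $\pm0.66\,k_BT/W$, where every forward barrier falls by at least $W$ per
unit strain. This error bar does not depend on $N$, the barrier heights, the
strain rate or the tube length. It is $\pm0.1\%$ strain at 300K for $W=18$ eV.
When $m$ steps are rate limiting, the length effect is $m$ times weaker than the
strain rate effect, and the error of theories with a single escape rate grows
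without limit with the length. Lower and upper bounds on the laboratory yield
strain are derived in terms of data accessible to molecular dynamics.
\end{abstract}

Measured failure strains of carbon nanotubes (CNTs) run from $5$--$6\%$ for
single-wall ropes\cite{ropes} to $12\%$ for multiwall tubes,\cite{yu} and
individual tubes have survived more than $13\%$.\cite{chang} Yielding starts with
thermally activated Stone-Wales (SW) rotations or bond
breaking,\cite{nardelli} so its onset depends on the temperature, the duration of
the test and the number of bonds under load. Molecular dynamics (MD) reaches
strain rates about twelve orders of magnitude above those of a slow experiment,
and a theory has to bridge the gap.

Wei, Cho and Srivastava\cite{wei} observed that yielding takes a sequence of $N$
bond rotations. They gave all steps the same barrier $E-W\epsilon$, dropped the
reverse steps, and replaced the sequence by one event that is $N$ times slower.
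For $n$ sites at strain rate $\dot\epsilon$ this gives
\begin{equation}
\epsilon_Y={E\over W}+{k_BT\over W}\ln{N\dot\epsilon\over n\dot\epsilon_0},
\label{old}
\end{equation}
where $\dot\epsilon_0$ is a constant and $W$, their $VK$, is about 18 eV. Other
theories supply computed barriers, their chirality dependence and a competing
brittle channel,\cite{sams,dumitrica} and treat graphene and metal
nanowires.\cite{others} They keep one escape rate per site and channel.
Der\'enyi, Bartolo and Ajdari\cite{dba} treated a general reversible sequence for
one molecular bond, taking the escape rate to be the inverse mean passage time.
They also showed that intermediate populations can lag behind the load.
Lawley\cite{lawley} found the fastest of $n$ passage times for constant rates in
the limit $n\to\infty$, and the approach to that limit has been studied in
particular models.\cite{crossover} For fiber bundles under a strain ramp, rate
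and size effects have recently been examined by simulation.\cite{weiss}

A CNT has many sites, several reversible steps and a rising load all at once. It
breaks at its fastest site, about which a mean passage time says little. We
derive a yield law for this situation, with an error bar that holds uniformly
from one site to arbitrarily many. To our knowledge no such law has been given
before. The work is analytical, and all MD data quoted are from
Ref.~\onlinecite{wei}.

The tube has $n$ independent sites, each with states $0,1,\dots,N$. All sites
start in the intact state 0, and the tube yields when one of them reaches $N$. The
step $j\to j+1$ has rate $u_j(\epsilon)>0$ and the step $j\to j-1$ has rate
$w_j(\epsilon)\ge0$, with $w_0=0$. The rates are continuous in the strain
$\epsilon=\dot\epsilon t$. We assume that for some $W>0$, with $\alpha=W/k_BT$,
\begin{equation}
u_j(\epsilon)e^{-\alpha\epsilon}\ \hbox{is nondecreasing},\qquad
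w_j(\epsilon)e^{-\alpha\epsilon}\ \hbox{is nonincreasing}.
\label{hyp}
\end{equation}
In words, every forward barrier falls with slope at least $W$, and no reverse
barrier falls faster than that. This is needed only up to the largest strain
appearing in our bounds. The yield strain $\epsilon_Y$ is the strain at which the
probability of having yielded reaches a chosen value $q$, for instance the median
$q=1/2$. Rate and length enter through
\begin{equation}
\tau={k_BT\over W\dot\epsilon},\qquad p=1-(1-q)^{1/n}.
\end{equation}
We take $p\le1/2$, which always holds for the median, where $p\approx(\ln2)/n$.

To each stretch of the path, from state $i$ to the barrier that follows state
$j\ge i$, assign a time $t_{ij}$. Then sum over all sets of $m$ disjoint
stretches:
\begin{equation}
t_{ij}={w_{i+1}\cdots w_j\over u_i\cdots u_j},\qquad
S_m=\sum_{0\le i_1\le j_1<i_2\le j_2<\cdots<i_m\le j_m<N}
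t_{i_1j_1}\cdots t_{i_mj_m}.
\label{Sm}
\end{equation}
Here $t_{ii}=1/u_i$ and $S_0=1$. By Eq.~(\ref{hyp}), $S_me^{m\alpha\epsilon}$ is
nonincreasing. Let $\epsilon_*$ be the smallest strain $\epsilon\ge0$ at which
\begin{equation}
Z(\epsilon)=\max_{1\le m\le N}\ {p\,m!\,S_m(\epsilon)\over\tau^m}\le1 .
\label{Z}
\end{equation}
Our main result, which replaces Eq.~(\ref{old}), is
\begin{equation}
\epsilon_*\le\epsilon_Y\le\epsilon_*+{k_BT\over W}\ln(1+e).
\label{main}
\end{equation}
Since $\ln(1+e)<1.32$, the midpoint of this window is accurate to
$0.66\,k_BT/W$. Varying $q$ gives the distribution of the yield strain with the
same accuracy. To prove Eq.~(\ref{main}) we first reduce the ramp to a test at
fixed strain, and then bound the passage time at fixed strain from both sides.

The first step holds even when the sites interact. Let the rates at a site depend
on the states of all other sites, with Eq.~(\ref{hyp}) valid in each
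configuration. Assume that damage is cooperative: raising the states of other
sites never lowers a forward rate and never raises a reverse rate. Yield may be
defined as entry into any set of configurations that is closed under raising
states. Let $P_R(\epsilon)$ be the probability of yield by strain $\epsilon$ in
the ramp. Let $P_H(\epsilon,t)$ be that of an intact tube held at $\epsilon$ for a
time $t$. We claim that, for $\epsilon,\delta\ge0$,
\begin{equation}
P_R(\epsilon)\le P_H(\epsilon,\tau),\qquad
P_R(\epsilon+\delta)\ge P_H\big(\epsilon,(e^{\alpha\delta}-1)\tau\big).
\label{ramp}
\end{equation}

We use the basic coupling of Ref.~\onlinecite{liggett}. Take two processes $X$ and
$Y$ that start with $X\le Y$ at every site. Suppose that whenever $X\le Y$ and
$X_k=Y_k$, the forward rate of $X$ at site $k$ is at most that of $Y$, and its
reverse rate is at least that of $Y$. Where $X_k<Y_k$, let the two jump
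independently. Where $X_k=Y_k$, let them jump together in each direction at the
smaller rate, and let the faster one jump alone at the difference of the rates. No
jump destroys the order, so $Y$ yields no later than $X$.

Now compare the ramp, whose current strain is $\epsilon'=\dot\epsilon t$, with a
process whose rates are those at the fixed strain $\epsilon$, all multiplied by
$c(t)=e^{\alpha(\epsilon'-\epsilon)}$. This is simply the hold test run for a time
$\int c\,dt$. For $\epsilon'\le\epsilon$, Eq.~(\ref{hyp}) gives
$u(\epsilon')\le c\,u(\epsilon)$ and $w(\epsilon')\ge c\,w(\epsilon)$. The ramp
therefore plays the role of $X$, and
$\int c\,dt=\tau(1-e^{-\alpha\epsilon})\le\tau$ gives the first inequality. For
$\epsilon\le\epsilon'\le\epsilon+\delta$ both rate inequalities reverse. Start the
comparison process in the intact state when $\epsilon'=\epsilon$. The ramp now
plays the role of $Y$, and $\int c\,dt=\tau(e^{\alpha\delta}-1)$ gives the second
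inequality.

Let $\epsilon_H$ be the smallest strain with $P_H(\epsilon,\tau)\ge q$. Setting
$\alpha\delta=\ln2$ in Eq.~(\ref{ramp}) gives
\begin{equation}
\epsilon_H\le\epsilon_Y\le\epsilon_H+{k_BT\over W}\ln2 .
\label{hold}
\end{equation}
Conversions between ramp and hold tests are familiar when damage is assumed to
obey a single rate equation.\cite{davidge} Equation~(\ref{hold}) needs no such
assumption, and neither side can be improved. A single step with
$u\propto e^{\alpha\epsilon}$ approaches the lower end when
$\alpha\epsilon_H\gg1$. The upper end is approached if the same step is switched
off just below $\epsilon_H$.

We return to independent sites and fix the strain. Let $\theta$ be the passage
time of one site from 0 to $N$, and let $G(t)$ be its distribution function, so
that $P_H=1-(1-G)^n$. The averages $h_k=\langle e^{-s\theta}\rangle$ for a start in
state $k$ obey
\[
u_k(h_{k+1}-h_k)-w_k(h_k-h_{k-1})=sh_k,\qquad h_N=1 .
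\]
Solving for the differences gives $h_k=h_0+s\sum_{i\le j<k}t_{ij}h_i$, and
iteration gives $1/h_0=D(s)=\sum_{m=0}^NS_ms^m$.

Let $A$ be the $N\times N$ matrix with $A_{ij}=\sqrt{t_{ij}}$ for $i\le j$ and zero
otherwise. If all $w_j$ with $j\ge1$ are positive, $t_{ij}$ is a function of $i$
times a function of $j$. Then $A$ is the triangular matrix of ones with rescaled
rows and columns. In a square submatrix of that triangular matrix, each row
consists of zeros followed by ones. The determinant is 1 if the ones in the $k$th
row begin in the $k$th column for every $k$, and 0 otherwise. Thus a minor of $A$
equals $(t_{i_1j_1}\cdots t_{i_mj_m})^{1/2}$ if its indices interlace as in
Eq.~(\ref{Sm}), and vanishes otherwise. By continuity this also holds for
irreversible steps. The Cauchy-Binet formula now gives
\begin{equation}
D(s)=\det(1+sAA^{\rm T})=\prod_{j=1}^N(1+s\sigma_j),
\label{det}
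\end{equation}
where the $\sigma_j>0$ are the squared singular values of $A$. Hence $\theta$ is
distributed as $\sum_j\sigma_j\xi_j$, with independent exponential variables
$\xi_j$ of mean 1. This representation is classical.\cite{keilson} The $S_m$ are
the elementary symmetric polynomials of the $\sigma_j$.

The upper bound on $G$ is
\begin{equation}
S_m\,G(t)\le t^m/m!\qquad\hbox{for all } m\ge0,\ t\ge0 .
\label{upper}
\end{equation}
It is trivial for $m=0$, and for an empty sum of exponentials, where $S_m=0$ for
$m\ge1$. Adding a term $\sigma\xi$ changes $S_m$ to
$\tilde S_m=S_m+\sigma S_{m-1}$. It changes $G$ to $\tilde G$, where
$\sigma\tilde G'+\tilde G=G$ and $\tilde G(0)=0$. For $m\ge1$ the function
$f=t^m/m!-\tilde S_m\tilde G$ has $f(0)=0$ and
\[
\sigma f'+f=\left[{t^m\over m!}-S_mG\right]
+\sigma\left[{t^{m-1}\over(m-1)!}-S_{m-1}G\right]\ge0 .
\]
So $f\ge0$, and Eq.~(\ref{upper}) follows by induction.

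The lower bound on $G$ is
\begin{equation}
G(e\tau)\ge p\qquad\hbox{whenever } Z\le1 .
\label{lower}
\end{equation}
We use Pr\'ekopa's theorem that integrating a log-concave function over some of
its variables leaves it log-concave.\cite{prekopa} It has two consequences here.
First, $\theta$ has a log-concave density, so $H(t)=-\ln[1-G(t)]$ is convex, with
$H(0)=0$. Second, the function
\begin{equation}
\Phi(y)={\rm Prob}\Big(\sum_je^{y_j}\xi_j\le1\Big)
\end{equation}
is log-concave, because $z_j=\ln\xi_j$ has the log-concave density
$\exp(z_j-e^{z_j})$ and the set $\sum_je^{y_j+z_j}\le1$ is convex. Since
$G(t)=\Phi(y)$ with $y_j=\ln(\sigma_j/t)$, $\ln G$ is concave in $\ln t$.

Define $t_p$ by $G(t_p)=p$, and let $\kappa=t_pG'(t_p)/p$. Concavity gives
$G(t)\le p\,(t/t_p)^\kappa$ for all $t$, and so
\[
{1\over D(s)}=s\int_0^\infty e^{-st}G(t)\,dt
\le{p\,\Gamma(1+\kappa)\over(st_p)^\kappa}.
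\]
On the other hand, $Z\le1$ implies $D(s)\le1+(e^{s\tau}-1)/p$. With $x=s\tau$, the
two inequalities give
\begin{equation}
(t_p/\tau)^\kappa\le\Gamma(1+\kappa)\,x^{-\kappa}\,(e^x-1+p)
\qquad\hbox{for every } x>0 .
\end{equation}
If $\kappa\ge1$, take $x=\kappa$. We have $\Gamma(1+\kappa)\le\kappa^\kappa$, since
the two sides agree at $\kappa=1$ and their logarithmic derivatives satisfy
$\psi(1+\kappa)<\ln(1+\kappa)<1+\ln\kappa$. Thus $t_p\le e\tau$. If $\kappa<1$,
then $\Gamma(1+\kappa)\le1$. Moreover $tH'\ge H$ gives
$\kappa\ge-(1-p)\ln(1-p)/p\ge\ln2$ for $p\le1/2$. Taking $x=\ln2$, we find
$t_p/\tau\le(3/2)^{1/\ln2}/\ln2<2.6<e$. This proves Eq.~(\ref{lower}).

The main result now follows. Below $\epsilon_*$ we have $Z>1$, so
Eq.~(\ref{upper}) gives $G(\tau)<p$, and the first part of Eq.~(\ref{ramp}) gives
$P_R<q$. At $\epsilon_*$, Eq.~(\ref{lower}) gives $P_H(\epsilon_*,e\tau)\ge q$.
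The second part of Eq.~(\ref{ramp}), with $e^{\alpha\delta}=1+e$, gives
$P_R(\epsilon_*+\delta)\ge q$. This proves Eq.~(\ref{main}).

The earlier theories correspond to single terms of Eq.~(\ref{Z}). The sum $S_1$ is
the mean passage time used in Ref.~\onlinecite{dba}. Because $m!S_m\le S_1^m$, the
term $m=1$ locates $\epsilon_*$ to within $\alpha^{-1}\ln(1/p)$. This justifies a
single escape rate for the median of one bond. The term $m=N$ is the limit
$n\to\infty$ of Ref.~\onlinecite{lawley}. In general, wherever one value of $m$
attains the maximum and $\epsilon_*>0$, differentiating $p\,m!S_m=\tau^m$ gives
\begin{equation}
{\partial\epsilon_*\over\partial\ln\dot\epsilon}
=m\,{\partial\epsilon_*\over\partial\ln p}
\approx-m\,{\partial\epsilon_*\over\partial\ln n}.
\label{ratio}
\end{equation}
The ratio of the rate effect to the length effect therefore counts the rate
limiting steps. Equation~(\ref{old}) fixes this ratio at 1.

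The difference already appears for the mechanism assumed in
Ref.~\onlinecite{wei}. Take $w_j=0$ and $u_j=u=\nu e^{-(E-W\epsilon)/k_BT}$. Then
$m!S_m=u^{-m}N!/(N-m)!$. If $N!\,p\le1$, the condition with $m=N$ implies all the
others, and a positive $\epsilon_*$ is given by
\begin{equation}
\epsilon_*={E\over W}+{k_BT\over W}\ln{\dot\epsilon\over\dot\epsilon_0}
+{k_BT\over NW}\ln(N!\,p),\qquad \dot\epsilon_0={\nu k_BT\over W}.
\label{equal}
\end{equation}
The length term is $N$ times smaller than in Eq.~(\ref{old}), as in other
multistage processes.\cite{armitage} A single escape rate puts $\ln(Np)$ in place
of $N^{-1}\ln(N!\,p)$. For $N\ge2$ its error grows as
$\alpha^{-1}(1-1/N)\ln n$, so no fitted $\dot\epsilon_0$ can remove it at all
lengths. For $N=3$, $n=10^5$, $W=18$ eV and 300K, the error is $1.1\%$ strain,
whereas the whole window in Eq.~(\ref{main}) is $0.19\%$ wide.

The results below use rates of Arrhenius form. Each $t_{ij}$ that does not vanish
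identically is then
\begin{equation}
t_{ij}=\nu_{ij}^{-1}e^{\Delta_{ij}(\epsilon)/k_BT},
\label{arr}
\end{equation}
where $\Delta_{ij}$ is the height of the barrier after state $j$ above the minimum
$i$. We take $\nu_{ij}$ constant and $\Delta_{ij}$ independent of $T$. Let $\nu$ be
an upper bound on the $\nu_{ij}$, let $\Lambda=\nu/\min\nu_{ij}$, and define
\begin{equation}
a=k_BT\ln(\nu\tau),\qquad b=k_BT\ln(1/p).
\end{equation}
For a set $C$ of $m$ disjoint stretches, let $\Delta_C$ be the sum of their
heights. Its contribution to Eq.~(\ref{Z}) is
\begin{equation}
m!\,g_C\exp{\Delta_C-ma-b\over k_BT},\qquad
g_C=\prod_{(i,j)\in C}{\nu\over\nu_{ij}},\qquad 1\le g_C\le\Lambda^m .
\label{term}
\end{equation}
Let $\epsilon_0$ be the smallest strain $\epsilon\ge0$ at which
$\Delta_C\le ma+b$ for all $C$. With $M=N(N+1)/2$ there are at most $M^m/m!$ sets
of size $m$, and each $\Delta_C$ falls with slope at least $mW$. Hence
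\begin{equation}
\epsilon_0\le\epsilon_*\le\epsilon_0+{k_BT\over W}\ln(\Lambda M).
\label{rough}
\end{equation}
For linear barriers, $\Delta_C=E_C-W_C\epsilon$, a positive $\epsilon_0$ is simply
$\max_C\,(E_C-ma-b)/W_C$. This is a coarser form of our law, in which the straight
line of Eq.~(\ref{old}) becomes an upper envelope of straight lines.

In practice the intermediate states are seldom known, and one has to extrapolate
MD data. Suppose that the $\Delta_{ij}$ are convex in $\epsilon$. This includes
linear barriers and those that vanish as a power $3/2$ of the distance to an
instability. We show that $\epsilon_H$ is then exactly a convex function of
$(T,a,b)$.

Put $\beta=1/k_BT$ and $v=(\beta,\beta\epsilon,\ln\tau)$. Each $\ln(t_{ij}/\tau)$
is convex in $v$, since $\beta\Delta_{ij}(\epsilon)$ is the perspective of a convex
function. Arrange $y_j=\ln(\sigma_j/\tau)$ in decreasing order. Then
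$y_1+\cdots+y_m=2\ln\|B\|$, where $B$ is the matrix of $m\times m$ minors of
$A/\sqrt\tau$. By the formula for these minors, every entry of $B$ is zero or
log-convex in $v$. The norm is a maximum, over nonnegative unit vectors, of
nonnegative combinations of the entries. As in Kingman's
theorem,\cite{kingman} it is therefore log-convex too. So every partial sum
$y_1+\cdots+y_m$ is convex in $v$.

The function $-\ln\Phi$ is symmetric, convex and increasing. Such a function cannot
decrease when all partial sums of its decreasingly ordered arguments
increase.\cite{marshall} For $v=\mu v_1+(1-\mu)v_2$ with $0\le\mu\le1$, it follows
that
\[
\ln\Phi\big(y(v)\big)\ge\ln\Phi\big(\mu y(v_1)+(1-\mu)y(v_2)\big)
\ge\mu\ln\Phi\big(y(v_1)\big)+(1-\mu)\ln\Phi\big(y(v_2)\big).
\]
Thus $\ln G(\tau)$ is concave in $v$, and the region $G(\tau)\ge p$ is convex in
$(v,\ln p)$. Division by $\beta$ is a projective map that preserves convexity. It
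carries this region to the region $\epsilon\ge\epsilon_H(T,a,b)$, which proves the
claim.

Let MD give yield strains $\epsilon_1$ and $\epsilon_2$ at rates
$\dot\epsilon_1>\dot\epsilon_2$. Consider a tube $\lambda\ge1$ times longer,
strained at $\dot\epsilon<\dot\epsilon_2$, with the same $T$ and $q$. Convexity of
$H$ gives $H(\lambda\tau)\ge\lambda H(\tau)$. The long tube held for $\tau$ is
therefore at least as likely to survive as the short one held for $\lambda\tau$.
For the short tube, $\epsilon_H$ is convex in $\ln\tau$, so it lies above the
continuation of any of its chords. By Eq.~(\ref{hold}), its values at the two MD
rates are at most $\epsilon_1$ and at least $\epsilon_2-\alpha^{-1}\ln2$.
Together these facts give
\begin{equation}
\epsilon_Y\ge\epsilon_2-\ell\,(\epsilon_1-\epsilon_2)-(1+\ell){k_BT\over W}\ln2,
\qquad
\ell={\ln(\lambda\dot\epsilon_2/\dot\epsilon)\over
\ln(\dot\epsilon_1/\dot\epsilon_2)} .
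\label{extrap}
\end{equation}
The first two terms are the straight-line extrapolation of Eq.~(\ref{old}). Up to
the last term, that extrapolation is a lower bound on the strength, whatever the
number of steps.

An upper bound comes from raising the temperature, in the spirit of accelerated
dynamics.\cite{voter} It does not require convex barriers. Let a simulation at
$T_h\ge T$, with its own rate and length, have yield strain $\epsilon_{Y,h}$ and
parameters $a_h$, $b_h$. Then
\begin{equation}
a_h\le a\ \ \hbox{and}\ \ a_h+b_h\le a+b\quad\hbox{imply}\quad
\epsilon_Y\le\epsilon_{Y,h}+{k_BT\over W}\ln(1+e).
\label{hot}
\end{equation}
Indeed, the conditions give $ma_h+b_h\le ma+b$ for every $m\ge1$. At
$\epsilon_{*,h}$ every hot term in Eq.~(\ref{term}) is at most 1, so its exponent
is nonpositive. The corresponding cold exponent is then no larger, which gives
$Z\le1$. Hence $\epsilon_*\le\epsilon_{*,h}\le\epsilon_{Y,h}$, and
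Eq.~(\ref{main}) finishes the proof. The error term involves only the lower
temperature.

The equivalence between temperature and strain rate proposed in
Ref.~\onlinecite{wei} amounts, apart from the prefactor, to matching the sum $a+b$.
For a multistep mechanism this gives only the inequality in Eq.~(\ref{hot}), and
Eq.~(\ref{equal}) shows that the gap can be large. To reproduce the yield strain
one should match $a$ and $b$ separately. The two tests then share $\epsilon_0$, and
Eqs.~(\ref{main}) and (\ref{rough}) put their yield strains within
$(k_BT_h/W)\ln[(1+e)\Lambda M]$ of each other.

As an illustration, consider a 1 $\mu$m long (10,0) tube, with $n=10^5$, strained
at $1\%$ per hour at 300K. For $n=600$, Ref.~\onlinecite{wei} gives a fit at 300K
and a fit over all temperatures,
\[
\epsilon_Y=20.21\%+0.21\%\,\ln\dot\epsilon,\qquad
\epsilon_Y=0.20-3.66\times10^{-5}\,T
+{k_BT\over18.04\,{\rm eV}}\ln{\dot\epsilon\over0.0025},
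\]
with $\dot\epsilon$ in ps$^{-1}$ and $T$ in K. We read these as medians, valid over
the quoted range of $10^{-6}$ to $10^{-2}$ ps$^{-1}$. We assume
$\nu=10^{13}$ s$^{-1}$ and $W=12$ eV, just below the 12.3 eV suggested by the 300K
slope. In Eq.~(\ref{extrap}) we have $\ell=3.44$, the straight line gives
$10.65\%$, and the last term is $0.66\%$. For Eq.~(\ref{hot}) we have $\tau=776$ s,
and both conditions are met by 600 sites at 900K and $5.4\times10^{-6}$ ps$^{-1}$.
There the second fit gives $14.07\%$, and the error term is $0.28\%$. After
rounding,
\begin{equation}
10.0\%\le\epsilon_Y\le14.4\% .
\end{equation}
This interval is wider than the $9\pm1\%$ of Ref.~\onlinecite{wei}, which lies at
or below its lower end. It holds, however, for every sequence of steps that
satisfies our assumptions and reproduces the data. The reported uncertainty of the
300K slope moves the lower end by about $0.9\%$, and errors of the interatomic
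potential are not included.

Finally, a real tube offers competing channels, such as bond breaking and SW
rotation on differently oriented bonds.\cite{dumitrica} Suppose there are $K$
independent kinds of site obeying Eq.~(\ref{hyp}), and let $\epsilon_*$ be the
smallest of the values computed for each kind alone. The upper bound in
Eq.~(\ref{main}) is unchanged. The lower bound drops by at most $(k_BT/W)\ln K$. To
see this, note that the yield probability is below $q$ while that of each kind is
below $1-(1-q)^{1/K}$, and that this replacement divides each $p$ by at most $K$.
Equation~(\ref{extrap}) applies channel by channel, so it cannot exclude a channel
that the simulations never sample. For interacting defects or branching paths we
have proved only Eqs.~(\ref{ramp}) and (\ref{hold}), and only when damage is
cooperative. Defects that shield one another, and the actual values of the
barriers, remain matters for atomistic calculation.

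\end{document}
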